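\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\ts}{\bm{\theta}^\star}
\newcommand{\ti}{\widehat{\bm{\theta}}}
\newcommand{\hh}{\widehat{\bm{h}}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\hal}{\widehat{\alpha}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\X}{\bm{X}}
\newcommand{\W}{\bm{W}}

\title{Minimum $\ell_1$-norm interpolators:\\ Multiple descent from a change of variables}
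\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Wei determined the limiting risk of the minimum $\ell_1$-norm interpolator under Gaussian design, and showed that it can fall, rise and fall again as the over-parameterization ratio grows. This paper gives a short, self-contained proof of both results that uses neither approximate message passing nor Gaussian comparison inequalities.

The interpolator solves a linear program, and the joint density of a basic solution and its dual vector can be written down exactly. Summing over bases shows that the interpolator is a soft-thresholded noisy copy of the signal, and that the noise inherits every exponentially likely property of a standard Gaussian vector. The limiting risk then follows from Hoeffding's inequality, with no moment condition on the signal. The shape of the risk curve follows from a single formula for its derivative.
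\end{abstract}

\tableofcontents

\section{Introduction}

A model with more parameters than observations can fit noisy data exactly, and its prediction error depends on which exact fit is selected. The fit of least $\ell_2$-norm has a closed form, and its risk is well understood \citep{hastie}. The fit of least $\ell_1$-norm has none. \citet{liwei} nevertheless found its limiting risk in the proportional regime, and proved that the resulting curve may descend more than once beyond the interpolation threshold.

\subsection{Motivation: a direct route to multiple descent}

The existing proofs reach the interpolator through a second object. \citet{liwei} run approximate message passing (AMP) along a sequence of Lasso problems with slowly vanishing penalties, and must show that the iterates converge in the absence of strong convexity. The more recent proof of the risk formula by \citet{krdm} passes to a square-root loss, compares it with an auxiliary problem by the convex Gaussian min-max theorem (CGMT), and establishes stability of the auxiliary minimizers.

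The absence of a penalty, which is an obstacle for AMP, also offers a shortcut. Given its support and signs, the interpolator and its dual certificate solve two square linear systems with Gaussian coefficients. Their law can therefore be computed directly.

\subsection{Main results and insights}

\paragraph{Models.}
We observe $\bm y=\X\ts+\bm z$, where $\X\in\R^{n\times p}$ and $n/p\to\delta\in(0,1)$. The estimator and its out-of-sample risk are
\begin{equation}\label{eq:bp}
\ti:=\arg\min\big\{\|\bt\|_1:\X\bt=\bm y\big\},
\qquad
\Risk(\bt):=\sigma^2+\frac1n\|\bt-\ts\|_2^2 .
\end{equation}
The design and the noise are Gaussian, and $\sigma^2$ is the noise variance. In the sparse model, a fraction $\epsilon$ of the coordinates of $\ts$ equal $M\sqrt\delta$ and the others vanish. Section~\ref{sec:model} gives the precise assumptions.

\paragraph{Main findings.}
We reprove the main theorem of \citet{liwei}, including the risk formula on which it rests (Theorem~\ref{thm:risk} below).

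\begin{theorem}[Multiple descent]\label{thm:shape}
In the sparse model, $\Risk(\ti)$ converges almost surely to a limit $\Risk(\ti;\delta)$ that is continuously differentiable in $\delta\in(0,1)$. As a function of $p/n=1/\delta$, this limit has the following properties.
\begin{enumerate}
\item[(a)] For some $1<\gamma_1<\gamma_2<\infty$, its derivative is negative on $(1,\gamma_1)\cup(\gamma_2,\infty)$.
\item[(b)] As $p/n\to\infty$, it tends to $\sigma^2+\epsilon M^2$, the limiting risk of the zero estimator.
\item[(c)] For each value of $\SNR:=\epsilon M^2/\sigma^2$ there is $\epsilon^*>0$ such that, if $\epsilon<\epsilon^*$, its derivative is positive on some open subinterval of $(\gamma_1,\gamma_2)$.
\item[(d)] For each $\delta$ there is $\tilde\epsilon(\delta)>0$, independent of $M$ and $\sigma$, such that its derivative at $1/\delta$ is negative whenever $\epsilon\le\tilde\epsilon(\delta)$.
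\end{enumerate}
\end{theorem}

\subsection{An overview of the technical approach}

The optimality conditions allow us to write $\ti$ as the soft-thresholding of $\ts+\htau\hh$ at level $\hal\htau$. Here the random scalars $\htau,\hal$ satisfy an exact empirical version of the limiting equations, with the coordinates of $\hh$ in place of a Gaussian variable. It only remains to see that $\hh$ behaves like a Gaussian vector.

For each choice of support and signs we compute a density, and bound it by the standard Gaussian density times a polynomial factor. There are exponentially many choices, but adding them up costs nothing, because different choices place $\hh$ in disjoint regions of $\R^p$. This is Lemma~\ref{lem:dom}, the main new ingredient.

On the deterministic side, the Jacobian determinant of the limiting equations turns out to be a sum of positive terms. This one identity gives uniqueness and smoothness of the solution, and a sign criterion for the slope of the risk curve.

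\subsection{Other related works}

\paragraph{Exact asymptotics.}
The AMP analysis of the Lasso is due to \citet{bm}; for the CGMT approach see \citet{tah} and \citet{mm}. \citet{vh} and \citet{krdm} apply the CGMT to interpolators for more general penalties. The latter paper is the closest to Theorem~\ref{thm:risk}. It obtains almost sure limits for $\ell_r$-norms, $r\ge 1$, assuming Wasserstein convergence of the signal and solvability of the limiting equations.

\paragraph{Densities from optimality conditions.}
Summing over candidate facets is a classical device for random polytopes \citep{rs}, and face counts govern noiseless $\ell_1$ recovery \citep{dt}. \citet{kp} use the facet distribution of \citet{fleury} to study the interpolator for very sparse signals when $p/n\to\infty$. For a fixed design, \citet{zhou} derives the joint density of the Lasso and its subgradient by a change of variables. \citet{ams} obtain asymptotics for smooth empirical risk minimization from the Kac--Rice formula. Our computation is in the spirit of these works, but we have not found Lemma~\ref{lem:dom} in the literature. The vector $\ts+\htau\hh$ is an analogue of the debiased Lasso studied in \citet{mm}.

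\paragraph{The risk curve.}
Section~\ref{sec:curve} keeps the outline of \citet{liwei}: differentiate implicitly, examine the limits $\delta\to1$, $\delta\to0$ and $\epsilon\to0$, and deduce (c) by comparison with the zero estimator. The Jacobian identity and a covariance representation replace their second-order expansions. The formulas for the soft-thresholding risk are classical \citep{dj}. No result of the papers cited here is used in the proofs.

\subsection{Notation}

Throughout, $Z\sim\N(0,1)$ has density $\phi$, and $\bm Z\sim\N(\bm 0,\bm I_p)$ has density $\phi_p$. Soft-thresholding, $\eta(x;\zeta):=\sign(x)(|x|-\zeta)_+$, acts on vectors coordinatewise. We write $\X_S$ for the columns of $\X$ indexed by $S$, and $\|\cdot\|$ for the Euclidean norm. A matrix is \emph{standard Gaussian} if its entries are i.i.d.\ $\N(0,1)$.

\section{Risk characterization}

\subsection{Modelling assumptions}\label{sec:model}

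Instances are indexed by $p$, with $n/p\to\delta\in(0,1)$, and may be coupled arbitrarily across $p$.
\begin{itemize}
\item \emph{Design and noise.} The entries of $\X$ are i.i.d.\ $\N(0,1/n)$, and $\bm z\sim\N(\bm 0,\sigma^2\bm I_n)$ is independent of $\X$, with $\sigma>0$.
\item \emph{General signal.} The vector $\ts$ is deterministic, and the empirical law of its coordinates converges weakly to the law of a real random variable $\Theta$.
\item \emph{Sparse model.} The coordinates of $\ts$ are i.i.d.\ and independent of $(\X,\bm z)$. Each equals $M\sqrt\delta$ with probability $\epsilon\in(0,1]$ and $0$ otherwise, where $M>0$.
\end{itemize}
After conditioning on $\ts$, the sparse model is almost surely a case of the general one, by Hoeffding's inequality and the Borel--Cantelli lemma.

\subsection{The limiting risk}

\begin{theorem}[Limiting risk]\label{thm:risk}
Consider a general signal, and let $Z$ be independent of $\Theta$. The equations
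\begin{equation}\label{eq:fix}
\tau^2=\sigma^2+\frac1\delta\E\big[(\eta(\Theta+\tau Z;\alpha\tau)-\Theta)^2\big],
\qquad
\delta=\P\big(|\Theta+\tau Z|>\alpha\tau\big)
\end{equation}
have exactly one solution $(\tau^\star,\alpha^\star)\in(0,\infty)^2$, and $\Risk(\ti)\to\tau^{\star2}$ almost surely.

If moreover $\|\ts\|^2/p\to\E[\Theta^2]<\infty$, then for every continuous $\psi:\R^2\to\R$ of at most quadratic growth,
\begin{equation}\label{eq:psi}
\frac1p\sum_{i=1}^p\psi(\widehat\theta_i,\theta^\star_i)\to\E\,\psi\big(\eta(\Theta+\tau^\star Z;\alpha^\star\tau^\star),\Theta\big)\qquad\text{almost surely.}
\end{equation}
\end{theorem}

\begin{remark}
The first part is Theorem~2 of \citet{liwei}, without their hypotheses $\E[\Theta^2]<\infty$ and $\P(\Theta\ne0)>0$. The second part covers pseudo-Lipschitz functions and gives their Theorem~3. Convergence of second moments, which is implicit there, is necessary for it: take $\psi(a,b)=b^2$.
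\end{remark}

\section{Key analysis}

We prove Theorem~\ref{thm:risk} first and then deduce Theorem~\ref{thm:shape}. The two lemmas we need are proved in the appendix.

\subsection{Key analysis tool: summing over bases}

\subsubsection{An exact empirical form of the equations}

A \emph{basis} is a set $S\subset\{1,\dots,p\}$ of size $n$ together with signs $\bm s_S\in\{\pm1\}^S$. It determines vectors $\bt,\bm s\in\R^p$ and $\bm u\in\R^n$ through
\[
\bt_S=\X_S^{-1}\bm y,\qquad \bt_{S^c}=\bm 0,\qquad \sqrt n\,\X_S^\top\bm u=\bm s_S,\qquad \bm s=\sqrt n\,\X^\top\bm u .
\]
Call the basis \emph{optimal} if $\sign(\bt_S)=\bm s_S$ and $\|\bm s_{S^c}\|_\infty<1$.

Almost surely exactly one basis is optimal, and its $\bt$ is the unique minimizer in \eqref{eq:bp}. Indeed, the linear program has a minimizer supported on linearly independent columns. Almost surely $\bm y$ is not in the span of fewer than $n$ columns, and no basis has $|s_j|=1$ for some $j\notin S$. Duality then shows that the support and signs of this minimizer form an optimal basis. Conversely, given an optimal basis, every interpolator $\bt'$ satisfies $\|\bt'\|_1\ge\langle\bm s,\bt'\rangle=\sqrt n\langle\bm u,\bm y\rangle=\|\bt\|_1$. Equality forces $\bt'$ to be supported on $S$, so that $\bt'=\bt$.

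Let $\chi>0$ be independent of the data, with $\chi^2$ chi-square distributed with $n+1$ degrees of freedom. For each basis define
\begin{equation}\label{eq:def}
\tau:=\frac{\sqrt{n\,\Risk(\bt)}}{\chi},\qquad
\alpha:=\frac1{\|\bm u\|},\qquad
\bm h:=\frac{\bt-\ts}{\tau}+\alpha\bm s .
\end{equation}
Hats denote the values at the optimal basis. Since $\ts+\tau\bm h=\bt+\alpha\tau\bm s$, an optimal basis satisfies
\begin{equation}\label{eq:soft}
\bt=\eta(\ts+\tau\bm h;\alpha\tau),\qquad
S=\{i:|\theta_i^\star+\tau h_i|>\alpha\tau\},\qquad
\bm s_S=\sign(\ts+\tau\bm h)_S .
\end{equation}
With $\hmu:=1/\htau$, the definition of $\htau$ and the equality $|S|=n$ become
\begin{equation}\label{eq:emp}
\frac{\chi^2}p=\frac np\sigma^2\hmu^2+\frac1p\sum_{i=1}^p\big(\eta(\hmu\theta_i^\star+\widehat h_i;\hal)-\hmu\theta_i^\star\big)^2,
\qquad
\frac np=\frac1p\#\big\{i:|\hmu\theta_i^\star+\widehat h_i|>\hal\big\}.
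\end{equation}
The next lemma lets us treat $\hh$ in these identities as a Gaussian vector.

\begin{lemma}[Gaussian domination]\label{lem:dom}
For all $1\le n<p$, $\ts\in\R^p$, $K>0$ and Borel sets $\mathcal A\subset\R^p$,
\[
\P\big(\hh\in\mathcal A,\ \max\{\htau,\hal,\chi^2\}\le K\big)\le\frac{\sqrt n\,K^4}{\sigma}\,\P(\bm Z\in\mathcal A).
\]
\end{lemma}

\subsubsection{The limiting equations}

Let $q(x,\alpha):=\P(|x+Z|>\alpha)$ and $r(x,\alpha):=\E[(\eta(x+Z;\alpha)-x)^2]$. For $\mu\ge0$ and $\alpha>0$, write $\Xi:=\mu\Theta$ and
\[
Q(\mu,\alpha):=\E\,q(\Xi,\alpha),\qquad U(\mu,\alpha):=\delta\sigma^2\mu^2+\E\,r(\Xi,\alpha).
\]
With $\mu=1/\tau$, the system \eqref{eq:fix} reads $Q=U=\delta$. Its derivatives involve four quantities:
\begin{align*}
f&:=-\E\,\partial_\alpha q(\Xi,\alpha)>0, & k&:=f-\alpha Q,\\
\beta&:=\E[\Xi\,\partial_xq(\Xi,\alpha)]\ge0, & B&:=\delta\sigma^2\mu^2+\E[\Xi^2(1-q(\Xi,\alpha))].
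\end{align*}

\begin{lemma}[The scalar system]\label{lem:scalar}
The functions $Q$ and $U$ are continuously differentiable on $(0,\infty)^2$, with
\begin{equation}\label{eq:diff}
\dd Q=\beta\,\dd\log\mu-f\,\dd\alpha,\qquad \dd U=2B\,\dd\log\mu-2k\,\dd\alpha .
\end{equation}
The system $Q=U=\delta$ has exactly one solution in $[0,\infty)\times(0,\infty)$. At this solution $\mu>0$, and
\begin{equation}\label{eq:jac}
B=\alpha k+\beta,\qquad fB-k\beta=\alpha(\delta B+k^2)>0 .
\end{equation}
\end{lemma}

\subsubsection{Proof of Theorem~\ref{thm:risk}}

Existence and uniqueness are part of Lemma~\ref{lem:scalar}. Until Step~4 we assume $\|\ts\|_\infty\le p$. This holds for large $p$ in the sparse model, and whenever $\|\ts\|^2/p$ converges.

\paragraph{Step 1: crude bounds.}
The standard chi-square tail bound makes any fixed deviation of $\chi^2/n$ from $1$ exponentially unlikely. For $j\in\widehat S$ we have $1=|\widehat s_j|\le\sqrt n\|\X_j\|\|\widehat{\bm u}\|$. Hence $\hal\le\sqrt n\|\X\|_{\mathrm F}$, and so $\E[\hal^2]\le p^2$.

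To bound $\htau$, let $I=\{1,\dots,n\}$. Adding $\X_I^{-1}\bm z$ to the first $n$ coordinates of $\ts$ produces an interpolator, so
\[
\|\ti-\ts\|\le\|\ti\|_1+\|\ts\|_1\le2p^2+\|\X_I^{-1}\bm z\|_1 .
\]
The kernel of the standard Gaussian matrix $[\sqrt n\X_I,\bm z/\sigma]$ is a uniformly random line. Each coordinate of $\X_I^{-1}\bm z/(\sigma\sqrt n)$ is therefore standard Cauchy, and all of them lie in $[-p^3,p^3]$ with probability at least $1-p^{-2}$.

Altogether, $\max\{\htau,\hal,\chi^2\}\le p^5$ with probability $1-O(p^{-2})$. For large $p$ and every Borel set $\mathcal A$, Lemma~\ref{lem:dom} now gives
\begin{equation}\label{eq:transfer}
\P(\hh\in\mathcal A)\le p^{21}\,\P(\bm Z\in\mathcal A)+O(p^{-2}).
\end{equation}

\paragraph{Step 2: a law of large numbers.}
Fix a bounded continuous $\psi$ and a tolerance $\rho>0$. By Hoeffding's inequality and the chi-square tail bound, each of the events
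\[
\Big|\frac1p\sum_{i}\big(\psi(\theta_i^\star,Z_i)-\E\,\psi(\theta_i^\star,Z)\big)\Big|>\rho,
\qquad
\Big|\frac{\|\bm Z\|^2}p-1\Big|>\rho
\]
has exponentially small probability. By \eqref{eq:transfer}, the same events with $\hh$ in place of $\bm Z$ have summable probabilities. Apply the Borel--Cantelli lemma to rational $\rho$ and a countable convergence-determining family of functions $\psi$. We find that, almost surely, the empirical law of $(\theta_i^\star,\widehat h_i)$ converges weakly to the law of $(\Theta,Z)$, that $\|\hh\|^2/p\to1$, and that $\chi^2/n\to1$. In particular, $\widehat h_i^2$ is uniformly integrable under the empirical laws.

\paragraph{Step 3: passing to the limit.}
Fix such an outcome. Since $\hmu\le\chi/(\sigma\sqrt n)$, every subsequence has a further subsequence along which $(\hmu,\hal)\to(\mu,\alpha)\in[0,1/\sigma]\times[0,\infty]$. The variable $\mu\Theta+Z$ has a density, so the second identity in \eqref{eq:emp} gives $\P(|\mu\Theta+Z|>\alpha)=\delta$. Thus $0<\alpha<\infty$ and $Q(\mu,\alpha)=\delta$.

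The summands in the first identity are at most $(|\widehat h_i|+\hal)^2$, so uniform integrability gives $U(\mu,\alpha)=\delta$. By Lemma~\ref{lem:scalar}, $(\mu,\alpha)=(1/\tau^\star,\alpha^\star)$. Therefore $(\htau,\hal)\to(\tau^\star,\alpha^\star)$, and
\[
\Risk(\ti)=\htau^2\chi^2/n\to\tau^{\star2}.
\]
If $\|\ts\|^2/p\to\E[\Theta^2]<\infty$, then $(\theta_i^\star)^2$ is uniformly integrable as well, and \eqref{eq:psi} follows from \eqref{eq:soft}.

\paragraph{Step 4: very large coordinates.}
For a general signal, let $\bt^\circ$ be $\ts$ clipped to $[-p,p]^p$. Its empirical law has the same weak limit. Let $\bt^\circ+\bm w$ be the minimum $\ell_1$-norm interpolator of $\X\bt^\circ+\bm z$. By Step~3, $\|\bm w\|=O(\sqrt p)$ almost surely, so eventually $\ts+\bm w$ and $\bt^\circ+\bm w$ have the same support and signs. Since $\X\bm w=\bm z$, the optimal basis of the clipped problem is then optimal for the original one, and $\ti-\ts=\bm w$. The two risks coincide. \qed

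\subsection{Analysis of the risk curve}\label{sec:curve}

We now prove Theorem~\ref{thm:shape}. Write $(\tau,\alpha)$ for the solution of \eqref{eq:fix} in the sparse model, so that $\Risk(\ti;\delta)=\tau^2$. Put $x:=M\sqrt\delta/\tau$. Since $\tau\ge\sigma$, we have $x\le M\sqrt\delta/\sigma$.

\subsubsection{Step 1: a formula for the derivative}

The variable $\Xi$ equals $x$ with probability $\epsilon$ and $0$ otherwise, and $\delta\sigma^2\mu^2=\sigma^2x^2/M^2$. As functions of $(x,\alpha)$, the quantities $Q$ and $U$ thus do not involve $\delta$, and \eqref{eq:diff} holds with $\log x$ in place of $\log\mu$. By \eqref{eq:jac} and the inverse function theorem, the unique solution $(x,\alpha)$ is continuously differentiable in $\delta$.

Setting $\dd Q=\dd U=\dd\delta$ and eliminating $\dd\alpha$ gives
\[
\frac{\dd\log x^2}{\dd\delta}=\frac{f-2k}{fB-k\beta}=\frac{\alpha\delta-k}{\alpha(\delta B+k^2)} .
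\]
Let $\kappa:=k/\delta=f/\delta-\alpha$. From $\tau^2=M^2\delta/x^2$ and $B=\alpha k+\beta$ we obtain
\begin{equation}\label{eq:slope}
\frac{\dd\log\tau^2}{\dd\delta}=\frac{\delta D(\alpha,\kappa)+\alpha\beta}{\alpha(\delta B+k^2)},
\qquad
D(\alpha,\kappa):=\kappa(1+\alpha^2+\alpha\kappa)-\alpha .
\end{equation}
As $\beta\ge0$, \emph{the risk has negative derivative in $p/n$ wherever $D(\alpha,\kappa)>0$.}

With no signal, $D$ is a covariance. Let $T$ be distributed as $|Z|-\alpha$ conditioned on $|Z|>\alpha$, so that its density is proportional to $e^{-\alpha t-t^2/2}$ on $(0,\infty)$. Put
\[
\kappa_0(\alpha):=\E[T]=\frac{2\phi(\alpha)}{q(0,\alpha)}-\alpha .
\]
Integration by parts gives $\E[T^2]=1-\alpha\kappa_0$ and $\E[T^3]=2\kappa_0-\alpha\E[T^2]$. Since $T^2$ is strictly increasing in $T$, it follows that
\begin{equation}\label{eq:cov}
D(\alpha,\kappa_0(\alpha))=\mathrm{Cov}(T,T^2)>0 .
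\end{equation}
As $\alpha\to\infty$, the moments of $\alpha T$ converge to those of a standard exponential variable, by dominated convergence. Hence
\begin{equation}\label{eq:exp}
\alpha\kappa_0(\alpha)\to1,\qquad \alpha^3D(\alpha,\kappa_0(\alpha))\to3!-2!=4 .
\end{equation}

\subsubsection{Step 2: the two ends of the curve}

\paragraph{The limit $\delta\to1$.}
Since $x\le M/\sigma$, the equation $Q=\delta$ forces $\alpha\to0$. Meanwhile $f\ge\phi(\alpha+M/\sigma)$, so $\liminf\kappa>0$. Eventually, then, $D(\alpha,\kappa)\ge\kappa-\alpha>0$.

\paragraph{The limit $\delta\to0$.}
Here $x\to0$, and $q(0,\alpha)\le\delta$ forces $\alpha\to\infty$. Also $\delta\le\P(|Z|>\alpha-x)\le e^{-(\alpha-x)^2/2}$. As $x\le M\sqrt\delta/\sigma$, we get $\alpha^jx\to0$ for every $j$. We use the identities
\[
-\partial_\alpha q(t,\alpha)=2\phi(\alpha)e^{-t^2/2}\cosh(\alpha t),\qquad
\partial_xq(t,\alpha)=2\phi(\alpha)e^{-t^2/2}\sinh(\alpha t)
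\]
for $0\le t\le x$. Together with $2\phi(\alpha)=(\alpha+\kappa_0)q(0,\alpha)$, they give
\[
f=2\phi(\alpha)\big(1+O(\alpha^2x^2)\big),\qquad
\delta=q(0,\alpha)\big(1+O(\alpha^2x^2)\big),\qquad
\beta/\delta=O(\alpha^2x^2).
\]
Thus $\kappa=\kappa_0(\alpha)+O(\alpha^3x^2)$, and by \eqref{eq:exp},
\[
D(\alpha,\kappa)=D(\alpha,\kappa_0(\alpha))+O(\alpha^5x^2)=(4+o(1))\,\alpha^{-3}>0 .
\]
Along with the previous paragraph, this proves (a).

For (b), divide the first identity in \eqref{eq:jac} by $\delta$:
\[
\frac{\sigma^2+\epsilon M^2(1-q(x,\alpha))}{\tau^2}=\alpha\kappa+\frac\beta\delta\to1 .
\]
Since $q(x,\alpha)\to0$, we conclude that $\tau^2\to\sigma^2+\epsilon M^2$.

\subsubsection{Step 3: very sparse signals}

Fix $\delta$, and define $\alpha_0$ by $q(0,\alpha_0)=\delta$. The functions $q$ and $-\partial_\alpha q$ take values in $[0,1]$, and $0\le r\le\E[(|Z|+\alpha)^2]$. Consequently
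\[
|\delta-q(0,\alpha)|\le\epsilon,\qquad |f-2\phi(\alpha)|\le\epsilon,\qquad
|\E\,r(\Xi,\alpha)-r(0,\alpha)|\le\epsilon\,\E[(|Z|+\alpha)^2].
\]
Note also that $r(0,\alpha)=q(0,\alpha)\E[T^2]$. As $\epsilon\to0$ we therefore have, uniformly in $M$ and $\sigma$,
\[
\alpha\to\alpha_0,\qquad \kappa\to\kappa_0(\alpha_0),\qquad
\frac{\sigma^2}{\tau^2}=1-\frac{\E\,r(\Xi,\alpha)}\delta\to\alpha_0\kappa_0(\alpha_0).
\]
By \eqref{eq:cov}, $D(\alpha,\kappa)>0$ for all small $\epsilon$. This proves (d).

For (c), use \eqref{eq:exp} to choose $\delta$ so small that $\alpha_0\kappa_0(\alpha_0)>1/(1+\SNR)$. For all $\epsilon$ below some $\epsilon^*>0$, the risk at this $\delta$ is less than $\sigma^2(1+\SNR)$, which by (b) is its limit as $p/n\to\infty$. By the mean value theorem, the derivative in $p/n$ is positive at some point, and hence on an open interval. That interval cannot meet the two ranges in (a), so it lies in $(\gamma_1,\gamma_2)$. \qed

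\section{Discussion}

The proof has no iteration, no auxiliary optimization problem and no stability estimate, because the empirical equations \eqref{eq:emp} hold exactly. In exchange, it relies on the Gaussian law of both design and noise, and on the polyhedral structure of the $\ell_1$-norm. It does not recover the results for general $\ell_r$-norms that the CGMT provides. It would be interesting to know whether Lemma~\ref{lem:dom} has an equally simple counterpart for correlated designs.

\appendix

\section{Proof of Lemma~\ref{lem:dom}}

Fix a deterministic basis $(S,\bm s_S)$, without conditioning on its optimality. Put $m:=p-n$ and
\[
\bm H:=[\sqrt n\X_{S^c},\ \bm z/\sigma],\qquad
\bm a:=(\ts_{S^c},\ \sigma\sqrt n)\in\R^{m+1},\qquad
\W:=\big[\sqrt n\X_S,\ \bm H\bm a/\|\bm a\|\big].
\]
Then $\W$ is an $n\times(n+1)$ standard Gaussian matrix. It is independent of $\bm H\bm P$, where $\bm P$ is the orthogonal projection onto $\bm a^\perp$.

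Let $\bm v:=\bt_S-\ts_S$, and let $\bm\xi:=\bm H^\top\bm u$, whose first $m$ coordinates are $\bm s_{S^c}$. The equation $\X\bt=\bm y$ says that $\sqrt n\X_S\bm v=\bm H\bm a$. Taking the inner product with $\bm u$ gives $\langle\bm s_S,\bm v\rangle=\langle\bm a,\bm\xi\rangle$. Writing $t:=\langle\bm s_S,\bm v\rangle/\|\bm a\|$ and $\bm c:=(\bm s_S,t)$, we have
\[
\W(\bm v,-\|\bm a\|)=\bm 0,\qquad \W^\top\bm u=\bm c,\qquad \|\bm v\|^2+\|\bm a\|^2=\tau^2\chi^2 ,
\]
where the last identity is the definition of $\tau$.

Write $\W=(\W\W^\top)^{1/2}\bm O$. By rotational invariance, $\bm O$ is a uniformly random matrix with orthonormal rows, independent of $\W\W^\top$. We compute the density of $(\bm v,\tau,\alpha,\bm s_{S^c})$ in three stages.

\paragraph{Step 1: the primal vector.}
The vector $(\bm v,-\|\bm a\|)$ spans the uniformly random line $\ker\W=\ker\bm O$. So $(\bm v,\|\bm a\|)/\tau$ has uniform direction in a half-space, and independent length $\chi$. It is therefore a standard Gaussian vector in $\R^{n+1}$ conditioned to have positive last coordinate. The map $(\bm v,\tau)\mapsto(\bm v,\|\bm a\|)/\tau$ has Jacobian $\|\bm a\|\tau^{-n-2}$, so $(\bm v,\tau)$ has density
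\[
2\|\bm a\|\,\tau^{-n-2}(2\pi)^{-(n+1)/2}e^{-\chi^2/2},\qquad \chi^2=(\|\bm v\|^2+\|\bm a\|^2)/\tau^2 .
\]

\paragraph{Step 2: the length of the dual vector.}
Condition on $(\bm O,\chi)$, which determines $\bm v$, $\tau$ and $\bm c$. We have $\bm u=(\W\W^\top)^{-1/2}\bm O\bm c$, and $\|\bm O\bm c\|=\|\bm c\|$ because $\bm c$ lies in the row space of $\bm O$. By rotational invariance of $\W\W^\top$, the variable $\alpha^2\|\bm c\|^2=\|\bm c\|^2/\|\bm u\|^2$ has the law of $1/[(\W\W^\top)^{-1}]_{11}$. This is the squared distance in $\R^{n+1}$ from the first row of $\W$ to the span of the other $n-1$ rows, so it is chi-square with two degrees of freedom. Hence $\alpha$ has conditional density
\[
\alpha\|\bm c\|^2e^{-\alpha^2(n+t^2)/2}.
\]

\paragraph{Step 3: the subgradient.}
Condition on $(\W,\chi)$. Then $\bm\xi=t\bm a/\|\bm a\|+(\bm H\bm P)^\top\bm u$, and the last term has law $\N(\bm 0,\alpha^{-2}\bm P)$. Thus $\bm\xi$ is an isotropic Gaussian vector in the hyperplane $\langle\bm a,\bm\xi\rangle=t\|\bm a\|$. This hyperplane is a graph over its first $m$ coordinates, with area element $\|\bm a\|/(\sigma\sqrt n)$. So $\bm s_{S^c}$ has conditional density
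\[
\frac{\|\bm a\|}{\sigma\sqrt n}\,\alpha^m(2\pi)^{-m/2}e^{-\alpha^2(\|\bm\xi\|^2-t^2)/2}.
\]

\paragraph{Step 4: changing variables.}
For fixed $(\tau,\alpha)$, the map $(\bm v,\bm s_{S^c})\mapsto\bm h$ in \eqref{eq:def} is affine with Jacobian $\tau^{-n}\alpha^m$. Multiplying the three densities and dividing by this Jacobian, we find that $(\tau,\alpha,\bm h)$ has density
\[
\frac{2\alpha\|\bm a\|^2\|\bm c\|^2}{\sigma\sqrt n\,\tau^2}\,(2\pi)^{-(p+1)/2}
\exp\Big\{-\frac12\big[\chi^2+\alpha^2(n+\|\bm\xi\|^2)\big]\Big\}.
\]
The vectors $(\bm v,-\bm a)/\tau$ and $\alpha(\bm s_S,\bm\xi)$ in $\R^{p+1}$ are orthogonal, so the term in square brackets is the squared norm of their sum. The first $p$ coordinates of that sum are $(\bm h_S,\bm h_{S^c})$. The term is therefore at least $\|\bm h\|^2$. Moreover, by the Cauchy--Schwarz inequality,
\[
\|\bm a\|^2\|\bm c\|^2=n\|\bm a\|^2+\langle\bm s_S,\bm v\rangle^2\le n\tau^2\chi^2 .
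\]
The density is thus at most $\sqrt n\,\alpha\chi^2\phi_p(\bm h)/\sigma$. Where $\alpha\le K$ and $\chi^2\le K$, this is at most $\sqrt nK^2\phi_p(\bm h)/\sigma$.

\paragraph{Step 5: summing over bases.}
By \eqref{eq:soft}, if the basis is optimal then $(\tau,\alpha,\bm h)$ lies in the set of triples for which $\eta(\ts+\tau\bm h;\alpha\tau)$ has support $S$ and signs $\bm s_S$. These sets are disjoint for distinct bases. Summing over all bases bounds the probability in the lemma by
\[
\frac{\sqrt nK^2}{\sigma}\int_0^K\!\!\int_0^K\!\!\int_{\mathcal A}\phi_p(\bm h)\,\dd\bm h\,\dd\alpha\,\dd\tau
=\frac{\sqrt nK^4}{\sigma}\,\P(\bm Z\in\mathcal A). \tag*{\qed}
\]

\section{Proof of Lemma~\ref{lem:scalar}}

\paragraph{Derivatives.}
We have $\partial_xq=\phi(\alpha-x)-\phi(\alpha+x)$ and $\partial_\alpha q=-\phi(\alpha-x)-\phi(\alpha+x)$. The error $\eta(x+Z;\alpha)-x$ equals $Z-\alpha$ when $x+Z>\alpha$, equals $Z+\alpha$ when $x+Z<-\alpha$, and equals $-x$ otherwise. Integrating over these three ranges, and then differentiating, gives
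\begin{gather*}
r=x^2(1-q)+(1+\alpha^2)q+\alpha\,\partial_\alpha q-x\,\partial_xq,\\
\partial_xr=2x(1-q),\qquad \partial_\alpha r=2(\alpha q+\partial_\alpha q).
\end{gather*}
The functions $q$, $\partial_\alpha q$, $x\,\partial_xq$ and $x^2(1-q)$ are continuous, and are bounded in $x$ locally uniformly in $\alpha$. So, for any law of $\Theta$, the functions $Q$ and $U$ are continuous up to $\mu=0$, and differentiating under the expectation yields \eqref{eq:diff}.

\paragraph{The Jacobian identity.}
Taking expectations in the formula for $r$ gives
\begin{equation}\label{eq:UQ}
U-Q=B-\alpha k-\beta .
\end{equation}
At $\mu=0$ we have $B=\beta=0$ and $k=\E[(|Z|-\alpha)_+]>0$, so $U<Q$. Hence every solution has $\mu>0$, and so $B>0$. At a solution, \eqref{eq:UQ} gives $B=\alpha k+\beta$, while $f=k+\alpha\delta$. Therefore
\[
fB-k\beta=(k+\alpha\delta)B-k(B-\alpha k)=\alpha(\delta B+k^2)>0 .
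\]

\paragraph{Existence and uniqueness.}
For each $\mu\ge0$, the function $Q(\mu,\cdot)$ decreases strictly from $1$ to $0$. The equation $Q=\delta$ thus defines a continuous function $\alpha(\mu)$, with $\dd\alpha/\dd\log\mu=\beta/f$ for $\mu>0$. The function $\mu\mapsto U(\mu,\alpha(\mu))-\delta$ is negative at $0$ and positive at $1/\sigma$, so it has a zero. At any zero, its derivative in $\log\mu$ is $2(fB-k\beta)/f>0$. A function that crosses zero only upwards does so at most once, so the solution is unique. \qed

\end{document}
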